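\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\theoremstyle{change}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{Num}[Thm]{}}
\newcommand{\proof}{\par\medskip\rm\emph{Proof. }}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zt}{\mathbb Z_{(2)}}
\newcommand{\Zh}{\mathbb Z[\frac12]}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\BS}{\mathbf B}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\G}{\mathrm G}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\bra}[1]{\langle#1\rangle}

\begin{document}
\title{\bf Projective planes with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
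\maketitle

We classify the manifolds which have the homology of a projective plane once
some set of primes has been inverted. Let $R\subseteq\QQ$ be a subring. By an
\emph{$R$-plane} we mean a $1$-connected closed topological (or PL) manifold
$M$ with
\[
H_\bullet(M;R)\cong R^3 .
\]
Poincar\'e duality forces $\dim M=2m$ with $m$ even. The case $R=\QQ$ covers all
$1$-connected closed manifolds whose Betti numbers add up to three. The case
$R=\ZZ_{(p)}$ covers those whose mod $p$ Betti numbers add up to three.

The $\ZZ$-planes occur in dimensions $4,8,16$. Following work of Eells-Kuiper
\cite{EK}, they were classified up to homeomorphism by Kramer \cite{Kr}, and the
smooth ones up to diffeomorphism, for $m\neq2$, by Kramer-Stolz \cite{KrSt}.
Rational planes have been studied in the smooth category. Su \cite{Su} found one
in dimension $32$ and showed that there is none in dimension $24$. Fowler-Su
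\cite{FS} proved that the dimension of a smooth $\QQ$-plane is $4$ or $8k$, where
$k$ has at most two non-zero binary digits. Kennard-Su \cite{KeSu}, and
independently Kreck-Zagier (see \cite{KeSu}), showed that the dimensions up to
$512$ which occur are $4,8,16,32,128,256$. Kennard-Su ask whether infinitely many
dimensions occur, and whether $k$ can have two non-zero digits. We determine the
dimensions in the topological and PL categories, where both answers are positive,
and we extend Kramer's classification from $\ZZ$ to every $R$.

A $1$-connected $4$-manifold has torsion-free homology, so the case $m=2$ is
covered by Freedman \cite{Fr}. We will see that otherwise $m=4k$. Orient $M$ so
that its signature is $1$. The integral intersection form is then $(1)$, so there
is a class $y\in H^m(M;R)$ with $y^2[M]=1$, unique up to sign. Let
$\iota\in\pi_m(M)\otimes R\cong H_m(M;R)$ be dual to $y$. Write $\BS$ for
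$\mathrm{BSTOP}$ (or $\mathrm{BSPL}$), and $\Omega_\bullet$ for the corresponding
oriented bordism ring. The stable tangent bundle $\tau:M\to\BS$ gives invariants
\[
\xi(M)=\tau_\#(\iota)\in\pi_m(\BS)\otimes R,\qquad
\lambda(M)=\bra{L_k,\xi(M)}\in\QQ,
\]
defined up to sign, where $L_k$ is the Hirzebruch class of degree $4k$. Thus
$L_k(M)=\lambda y$, and $\lambda$ determines all Pontrjagin numbers of $M$.

An \emph{$R$-cobordism} between $M$ and $M'$ is a $1$-connected compact manifold
$W$ with $\partial W=M\sqcup M'$ such that both inclusions are isomorphisms in
$R$-homology. For $R=\ZZ$ this is an $h$-cobordism. Let $R'\subseteq\QQ$ be the
ring in which exactly those primes are invertible which are not invertible in $R$.
Let $\alpha(k)$ be the number of non-zero binary digits of $k$, let $\nu_p$ be
the $p$-adic valuation, $\nu=\nu_2$, and put
\[
D_k=\prod_{p\text{ odd prime},\ (p-1)\mid 2k}p^{1+\nu_p(k)}
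\qquad(D_1=3,\ D_2=15,\ D_3=63).
\]

\begin{center}\textbf{Main results.}\end{center}
Theorems A and B hold in both the topological and the PL category.

\medskip\noindent\textbf{Theorem A.} {\em
If $\frac12\notin R$, then $R$-planes exist precisely in dimensions $4,8,16$.
If $\frac12\in R$, they exist precisely in dimension $4$ and in the dimensions
$8k$ with $\alpha(k)\leq2$, that is, in dimensions
\[
4,\ 8,\ 16,\ 24,\ 32,\ 40,\ 48,\ 64,\ 72,\ 80,\ 96,\ 128,\ 136,\ \ldots
\]
In each such dimension $8k$, the values of $\lambda$ are precisely the numbers
$t/D_k$, where $t$ is any integer if $\frac12\in R$ and $\alpha(k)=1$, and $t$ is
any integer congruent to $2$ mod $4$ in all other cases.}

\medskip\noindent\textbf{Theorem B.} {\em
Let $m=4k$. The map $M\mapsto(\pm\xi(M),[M]\otimes1)$ is a bijection from the set
of $R$-cobordism classes of $2m$-dimensional $R$-planes onto the set of pairs
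$(\pm\xi,\beta)$, with $\xi\in\pi_m(\BS)\otimes R$ and
$\beta\in\Omega_{2m}\otimes R'$, such that
\begin{itemize}
\item[\rm(i)] $L_{2k}[\beta]=1$, $L_k^2[\beta]=\bra{L_k,\xi}^2$, and all other
monomials in the $L_i$ vanish on $\beta$;
\item[\rm(ii)] if $\frac12\notin R$, then $w_m(\xi)\neq0$.
\end{itemize}}

For $R=\ZZ$ we have $R'=\QQ$, so $\beta$ is determined by $\xi$. By the
$h$-cobordism theorem, Theorem B is then Kramer's homeomorphism classification in
dimensions $8$ and $16$. For $R=\QQ$ it is $\pm\xi$ which is determined by
$\beta$. So two $\QQ$-planes are $\QQ$-cobordant if and only if they are oriented
bordant, and for each admissible $\pm\lambda$ the number of classes is the order
of the torsion subgroup of $\Omega_{8k}$.

The method applies also to rational projective spaces. Put
\[
h(n)=\min(\alpha(n),3)-1,\qquad \rho(n)=\max(0,\alpha(n)-3-\nu(n)),
\]
and let $S_k$ be the additive semigroup generated by the numbers
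\[
b_i=2^{h(ik)+\rho(ik)}\,i\qquad(i=1,3,5,\ldots).
\]

\noindent\textbf{Theorem C.} {\em
Let $q,d\geq2$ be even. Put $(k,n)=(q/4,d)$ if $4\mid q$, and $(k,n)=(q/2,d/2)$
otherwise. If a closed orientable topological manifold has rational cohomology
ring $\QQ[x]/(x^{d+1})$ with $\deg x=q$, then $n\in S_k$. Conversely, there is a
$1$-connected closed PL manifold with this ring whenever $n$ is a multiple of
some $b_i$. For each $k$, there is one for all but finitely many $n\in S_k$.}

\medskip
For $\alpha(k)\leq2$ this is a complete answer: the condition is
$2^{\alpha(k)-1}\mid n$. For example, rational octonionic projective spaces
($q=8$) exist as PL manifolds for all even $d$. Odd $d$ presents no obstruction,
even smoothly, cp.~\cite{FS}.

\begin{center}\textbf{* * *}\end{center}
The Pontrjagin numbers of a topological manifold need not be $2$-adic integers,
so the smooth obstruction of \cite{FS} does not carry over as it stands. We
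replace it by a calculation with Witt vectors. This rests on the description of
$\Omega_\bullet$ modulo torsion due to Brumfiel, Madsen and Milgram
\cite{BMM,MM74,MM}. The pull-back construction used for existence goes back to
Barge \cite{Ba} and Sullivan \cite{Sul}; for surgery with coefficients see
Anderson \cite{An1} and Taylor-Williams \cite{TW}. We use it in the form of
Kreck's modified surgery \cite{Kreck}. From \cite{Kr} we take the existence of the
integral models and their Pontrjagin numbers, but not their completeness.

We do not settle the smooth problem, which depends on the prime factors of
Bernoulli numerators \cite{KeSu}. Also, for each $k$ with $\alpha(k)\geq3$,
Theorem C may leave finitely many $n$ undecided.

\medskip\noindent\textbf{Standing assumptions.}
We work throughout in one of the two categories, and manifolds are compact and
oriented. Topological transversality and surgery in dimensions $\geq5$ are
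provided by Kirby-Siebenmann \cite{KS}. We write $K^{4n}$, $n\geq2$, for the Milnor
manifold. It is a closed $(2n-1)$-connected PL manifold of signature $8$, stably
parallelizable away from a point.

\section{Preliminaries on bordism}

\begin{Num}
Let $B\to\BS$ be a fibration. A \emph{$B$-manifold} is a manifold together with a
lift of its stable tangent bundle to $B$. The bordism groups $\Omega_n(B)$ are the
homotopy groups of the Thom spectrum of the inverse of the universal bundle,
pulled back to $B$. Hence $\Omega_n(B)\otimes\QQ=H_n(B;\QQ)$, and an $R$-homology
isomorphism over $\BS$ induces an isomorphism on $\Omega_n(-)\otimes R$. For every
abelian group $C$ there is an exact sequence
\begin{equation}\label{square}
0\to C\to(C\otimes R)\oplus(C\otimes R')\to C\otimes\QQ\to0 .
\end{equation}
\end{Num}

\begin{Num}
Write $\log(1+L_1+L_2+\cdots)=g_1+g_2+\cdots$ with $g_n\in H^{4n}(\BS;\QQ)$.
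These classes are primitive polynomial generators. So
$u\mapsto\bra{\exp(\sum g_nE_n),u}$ identifies the ring
$\Omega_\bullet\otimes\QQ=H_\bullet(\BS;\QQ)$ with a polynomial ring
$\QQ[E_1,E_2,\ldots]$. We give $E_n$ \emph{weight} $n$. The signature is the ring
homomorphism with $\Sig(E_n)=1$ for all $n$, and $[K^{4n}]=8E_n$. Condition (i) of
Theorem B says that the rational image of $\beta$ is
\begin{equation}\label{beta}
\beta_\lambda=\Bigl(1-\frac{\lambda^2}2\Bigr)E_{2k}+\frac{\lambda^2}2E_k^2,
\qquad\lambda=\bra{L_k,\xi}.
\end{equation}
\end{Num}

\begin{Lem}\label{lift}
Suppose that the fiber of $B\to\BS$ is connected, nilpotent and $R$-local.

{\rm(a)} If $b\in\Omega_n$ and $u\in\Omega_n(B)\otimes R$ have the same image in
$\Omega_n\otimes R$, then some element of $\Omega_n(B)$ maps to both $b$ and $u$.

{\rm(b)} If $n$ is even and $H_n(B;\QQ)\to H_n(\BS;\QQ)$ is injective, then so is
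$\Omega_n(B)\otimes R'\to\Omega_n\otimes R'$.

\proof
Let $p$ be a prime which is invertible in $R$. The fiber is $\ZZ/p$-acyclic, so
$B\to\BS$ and the induced map of Thom spectra are mod $p$ homology isomorphisms.
Therefore the relative groups $\Omega_\bullet(\BS,B)$ are $R$-modules.

In (a), the image of $b$ in $\Omega_n(\BS,B)=\Omega_n(\BS,B)\otimes R$ vanishes, so
$b$ lifts to some $b'\in\Omega_n(B)$. The difference $u-b'\otimes1$ comes from
$\Omega_{n+1}(\BS,B)\otimes R=\Omega_{n+1}(\BS,B)$, and we correct $b'$ by the
boundary of this element. In (b), the kernel is a quotient of
$\Omega_{n+1}(\BS,B)\otimes R'=H_{n+1}(\BS,B;\QQ)=0$.
\qed
\end{Lem}

\begin{Num}\label{spaces}
Fix $m=4k$. Let $T$ be the $R$-localization of the $m$th Postnikov section of
$\BS$. A map from an $(m-1)$-connected complex to $T$ is determined up to homotopy
by its effect on $\pi_m$. An element $\xi\in\pi_m(\BS)\otimes R=\pi_m(T)$ defines a
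map $K(R,m)\to T$. Let $B_\xi$ be the homotopy pull-back of
\[
\BS\longrightarrow T\longleftarrow K(R,m),
\]
and let $x\in H^m(B_\xi;R)$ be the class of its projection to $K(R,m)$. Let $B_*$
be the homotopy fiber of $\BS\to T$; on $B_*$ we put $x=0$. Both spaces satisfy the
hypothesis of Lemma \ref{lift}.

Since $\pi_2(\BS)=\ZZ/2$ maps onto $\pi_2(T)$, both spaces are $1$-connected.
Moreover $\pi_i(B_*)\otimes R=0$ for $i\leq m$. Hence $\pi_i(B_\xi)\otimes R=0$ for
$i<m$, and $x$ identifies $\pi_m(B_\xi)\otimes R$ with $R$ in such a way that $1$
maps to $\xi$. In the rational cohomology of $B_\xi$ we have $L_i=0$ for $i<k$, and
$L_k=\bra{L_k,\xi}x$.

Call a manifold $N$ \emph{reduced} if it is $1$-connected and $H_i(N;R)=0$ for
$0<i<m$. Then $\pi_m(N)\otimes R=H_m(N;R)$ by the Hurewicz theorem.
\end{Num}

\begin{Lem}\label{structure}
Let $N$ be reduced, and let $z\in H^m(N;R)$ satisfy $\tau_\#(a)=\bra{z,a}\xi$ for
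all $a\in\pi_m(N)\otimes R$. Then $N$ has a $B_\xi$-structure with $x=z$. If
$H_m(N;R)=0$, then $N$ has a $B_*$-structure.

\proof
The two maps $N\to T$ in question factor through the $m$th Postnikov section
$K(H_m(N;R),m)$ of the $R$-localization of $N$. They agree on $\pi_m$, so they are
homotopic.
\qed
\end{Lem}

\section{Characteristic numbers at the prime $2$}

Let $A\subseteq\QQ[E_1,E_2,\ldots]$ be the image of $\Omega_\bullet\otimes\Zt$, and
put
\[
A(k)=A\cap\QQ[E_k,E_{2k},E_{3k},\ldots].
\]
The class of a closed manifold lies in $A(k)$ if its rational Hirzebruch classes
$L_j$ vanish for all $j$ not divisible by $k$. In this section we determine $A(k)$.
With $\mathcal B_{2n}$ the Bernoulli numbers, we have
\[
\log\frac{\sqrt t}{\tanh\sqrt t}=\sum_{n\geq1}\frac{s_n}n\,t^n,\qquad
s_n=\frac{2^{2n}(2^{2n-1}-1)\mathcal B_{2n}}{(2n)!}.
\]
As observed in \cite{FS}, the formulas $\nu(\mathcal B_{2n})=-1$ and
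$\nu((2n)!)=2n-\alpha(n)$ give $\nu(s_n)=\alpha(n)-1$.

\begin{Num}\label{facts}
We use three known results, see Madsen-Milgram \cite{MM} Chs.~4, 5, 7 and 10.

(1) At the prime $2$, the Thom spectra of $\mathrm{BSPL}$ and $\mathrm{BSTOP}$ are
wedges of Eilenberg-MacLane spectra. So $A$ is the image of $H_\bullet(\BS;\Zt)$.

(2) At the prime $2$, the space $\G/\TOP$ is the product of the spaces $K(\Zt,4n)$
and $K(\ZZ/2,4n-2)$, $n\geq1$. The fundamental classes $l_n$ of degree $4n$ can be
chosen so that the total Hirzebruch class pulls back to $(1+8\sum l_n)^{\pm1}$,
see Morgan-Sullivan \cite{MoSu}.

(3) The Whitney sum map $\mathrm{BSO}\times\G/\TOP\to\mathrm{BSTOP}$ induces a
surjection on $H_\bullet(-;\Zt)/\mathrm{torsion}$, see \cite{BMM} and \cite{MM}
Ch.~10.
\end{Num}

\begin{Lem}\label{generators}
In both categories, $A$ is generated as a $\Zt$-algebra by the coefficients of
$\exp(\sum s_nE_nt^n/n)$ and the divided powers $(8E_n)^r/r!$.

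\proof
The ring $H_\bullet(\mathrm{BSO};\Zt)/\mathrm{torsion}$ is generated by the image of
$H_\bullet(\CP^\infty)$. A complex line bundle has $g_n=s_nc_1^{2n}/n$. This gives
the first set of generators.

By (2), the ring $H^\bullet(\G/\TOP;\Zt)/\mathrm{torsion}$ is $\Zt[l_1,l_2,\ldots]$.
It equals $\Zt[g_1/8,g_2/8,\ldots]$, because $\frac18\log(1+8l)=l-4l^2+\cdots$ is
$2$-integral. The basis dual to the monomials in the $g_n/8$ maps to the products
of divided powers of the $8E_n$. Now (1) and (3) prove the topological case.

All these generators come from $\mathrm{BSPL}$. Indeed, $\G/\PL$ and $\G/\TOP$ have
the same $4$-connected cover, and $(8E_1)^r/r!$ is a $\Zt$-multiple of $[\CP^2]^r$.
\qed
\end{Lem}

\begin{Num}\label{witt}
We recall some facts about Witt vectors, see Hazewinkel \cite{Haz} \S17. For
indeterminates $y_0,y_1,\ldots$ define the \emph{Witt coordinates}
$a_r\in\QQ[y_0,y_1,\ldots]$ by $y_r=\sum_{j\leq r}2^ja_j^{2^{r-j}}$. Then
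\[
\varepsilon(y_0,y_1,\ldots;t):=\exp\Bigl(\sum_r y_rt^{2^r}/2^r\Bigr)
=\prod_r\AH(a_rt^{2^r}),
\]
where $\AH(t)\in1+t+t^2\Zt[[t]]$ is the Artin-Hasse exponential. So the
coefficients of $\varepsilon$ generate the ring
$\mathcal W[y_0,y_1,\ldots]:=\Zt[a_0,a_1,\ldots]$.

By the Artin-Hasse decomposition, the coefficients of a series
$\exp(\sum P_nt^n/n)$ generate the same $\Zt$-algebra as those of all the series
$\varepsilon(P_j,P_{2j},P_{4j},\ldots;t)$ with $j$ odd.

The Frobenius operator is integral, and modulo $2$ it squares the Witt
coordinates. Thus $\mathcal W[y_s,y_{s+1},\ldots]$ is a subring of
$\mathcal W[y_0,y_1,\ldots]$, and the inclusion remains injective modulo $2$. It
follows that
\begin{equation}\label{saturated}
\mathcal W[y_0,y_1,\ldots]\cap\QQ[y_s,y_{s+1},\ldots]=\mathcal W[y_s,y_{s+1},\ldots].
\end{equation}
\end{Num}

Put $c(n)=\max(0,\alpha(n)-3)$ and $Q_n=2^{-c(n)}s_nE_n$. Then
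$\nu(\Sig(Q_n))=h(n)$. We write $\Gamma$ for a divided power algebra over $\Zt$.
For $k=1$, the next result is the splitting of $A$ into a divided power algebra
and a polynomial algebra which is due to Madsen-Milgram \cite{MM74,MM}.

\begin{Prop}\label{Ak}
The ring $A(k)$ is the tensor product, over all $n=ik$ with $i$ odd, of the rings
\[
\Gamma[\,8E_{2^rn}\mid 0\leq r<\rho\,]\otimes
\mathcal W[Q_{2^\rho n},Q_{2^{\rho+1}n},\ldots],\qquad\rho=\rho(n).
\]

\proof
Let $P_n=s_nE_n$. By \ref{generators} and \ref{witt}, $A$ is the tensor product over
all odd $j$ of the rings $A_j$ generated by $\mathcal W[P_j,P_{2j},\ldots]$ and the
divided powers of the $8E_{2^rj}$. With $c=c(j)$ we have
\[
\varepsilon(P_j,P_{2j},\ldots;t)=
\prod_{r<c}\exp\bigl(P_{2^rj}t^{2^r}/2^r\bigr)\cdot
\varepsilon(Q_{2^cj},Q_{2^{c+1}j},\ldots;t^{2^c}).
\]
For $r<c$, the element $P_{2^rj}/2^r$ is a $\Zt$-multiple of $8E_{2^rj}$, since
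$\alpha(j)-1-r\geq3$. So the first $c$ factors and their inverses have coefficients
in $\Gamma[8E_{2^rj}\mid r<c]$. For $r\geq c$, the element $8E_{2^rj}$ is a
$\Zt$-multiple of $2Q_{2^rj}$, since $h(j)\leq2$. As $2^s/s!\in\Zt$, its divided
powers lie in $\mathcal W[Q_{2^cj},\ldots]$. Therefore
\[
A_j=\Gamma[\,8E_{2^rj}\mid r<c\,]\otimes\mathcal W[Q_{2^cj},Q_{2^{c+1}j},\ldots].
\]

All modules here are free of finite rank in each weight, so the intersection with
$\QQ[E_k,E_{2k},\ldots]$ can be formed factor by factor. The ring $A_j$ contributes
only if $n=2^{\nu(k)}j$ is a multiple of $k$. In that case we retain the variables
with $r\geq\nu(k)$, and (\ref{saturated}) gives the stated factor.
\qed
\end{Prop}

For $i$ odd, $n=ik$ and $\rho=\rho(n)$, put
\[
f_i(t)=\varepsilon(Q_{2^\rho n},Q_{2^{\rho+1}n},\ldots;t^{2^\rho i})\in A(k)[[t]].
\]
This series has the form $\exp(\sum_j\gamma_jE_{jk}t^j)$ with $\gamma_j\in\QQ$.

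\begin{Prop}\label{odd}
{\rm(a)} Modulo $2$, we have $\Sig(f_i)\equiv1+t^{b_i}+(\text{higher terms})$.

{\rm(b)} If $A(k)$ contains an element of weight $nk>0$ and odd signature, then
$n\in S_k$.

\proof
Let $a_0,a_1,\ldots$ be the Witt coordinates of the factor which belongs to $i$.
Their signatures lie in $\Zt$. Consider $y_r=\sum_j2^ja_j^{2^{r-j}}$ for large $r$.
If $a_s$ is the first coordinate of odd signature, then $\nu(\Sig(y_r))=s$. If there
is no such coordinate, then $\nu(\Sig(y_r))$ tends to infinity. But
$\nu(\Sig(y_r))=h(ik)$ for all $r$, so $s=h(ik)$. Now (a) follows from
$f_i=\prod_r\AH(a_rt^{2^{\rho+r}i})$.

The divided powers of positive weight have even signature. So a monomial in the
generators of $A(k)$ which has odd signature involves only coordinates $a_r$ with
$r\geq h(ik)$. The weight of such a coordinate is a multiple of $b_ik$. This
proves (b).
\qed
\end{Prop}

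\begin{Cor}\label{dimension}
If a closed orientable connected topological manifold has total rational Betti
number $3$, then its dimension is $4$, or $8k$ with $\alpha(k)\leq2$.

\proof
The dimension is $2m$ with $m$ even, and the signature is $\pm1$. If $m=2k$ with $k$
odd, then $1\in S_k$ by \ref{odd}(b). Thus $b_1=1$ and $k=1$. If $m=4k$, then
$2\in S_k$. Thus $b_1\leq2$ and $\alpha(k)\leq2$.
\qed
\end{Cor}

\begin{Cor}\label{two}
Let $\lambda\in\QQ$. If $\alpha(k)=1$, then $\beta_\lambda\in A$ if and only if
$\lambda\in\Zt$. If $\alpha(k)=2$, then $\beta_\lambda\in A$ if and only if
$\nu(\lambda)=1$.

\proof
By \ref{Ak}, the weight $2k$ part of $A(k)$ has the basis $a_0^2,a_1$, where
$a_0=s_kE_k$ and $a_1=\frac12(s_{2k}E_{2k}-s_k^2E_k^2)$. We have
$\beta_\lambda=ua_0^2+va_1$ with
\[
v=\frac{2-\lambda^2}{s_{2k}},\qquad 2u=v+\frac{\lambda^2}{s_k^2}.
\]
If $u,v\in\Zt$, then $\lambda/s_k\in\Zt$. Assume the latter. For $\alpha(k)=1$, the
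numbers $s_k,s_{2k}$ are units of $\Zt$, so $u,v\in\Zt$. For $\alpha(k)=2$, they have
valuation $1$. Then $v$ is a unit, and $u\in\Zt$ if and only if $\lambda/s_k$ is a
unit.
\qed
\end{Cor}

\section{Constructing the planes}

In this section and the next, $m=4k$, and $B$ is one of the spaces $B_\xi$, $B_*$.

\begin{Lem}\label{surgery}
{\rm(a)} Every $B$-manifold of dimension $2m$ or $2m+1$ can be made reduced by
$B$-surgeries in its interior.

{\rm(b)} Let $N$ be a closed reduced $B$-manifold of dimension $2m$. Let $U$ be a
direct summand of $H_m(N;R)$ on which $x$ and the intersection form vanish. Then
$B$-surgeries on spheres representing a basis of $U$ yield a reduced manifold $N'$
with $H_m(N';R)\cong U^\perp/U$.

\proof
A sphere in $N$ with a null-homotopy in $B$ determines a framed immersion. If this
is an embedding, the $B$-structure extends over the trace of the surgery, see Wall
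\cite{Wall} Ch.~1 and Kreck \cite{Kreck}.

Since $B$ is $1$-connected, we can make $N$ $1$-connected. For $1<i<m$ in turn,
choose finitely many generators of $\pi_i(N)$. After multiplication by integers
which are units in $R$, they become null-homotopic in $B$. Surgery on them kills
$\pi_i(N)\otimes R$ and preserves the lower homotopy groups. This proves (a).

In (b), the module $H_m(N;R)$ is free and the form is unimodular, by duality. By
\ref{spaces}, we may multiply the elements of a basis of $U$ by units so that they
are represented by spheres which are null-homotopic in $B$. As $m$ is even, the
self-intersection number of the corresponding framed immersion is half of its
homological self-intersection, and hence zero. The Whitney trick gives disjoint
framed embeddings, see \cite{Wall} Ch.~5. By unimodularity, the basis of $U$ has
dual classes in $H_m(N;R)$. The exact sequences of the surgery then show that $N'$
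is reduced, with $H_m(N';R)\cong U^\perp/U$.
\qed
\end{Lem}

\begin{Cor}\label{represent}
A class in $\Omega_{2m}(B_\xi)$ with $\Sig=1$ and $x^2=1$ contains an $R$-plane with
invariant $\pm\xi$. A class in $\Omega_{2m}(B_*)$ with $\Sig=0$ contains a
$1$-connected $R$-homology sphere.

\proof
Take a reduced representative $N$. Its rational intersection form comes from a
unimodular integral form, so it is an orthogonal sum of forms $(\pm1)$. In the
first case, the dual of $x$ splits off a summand $(1)$ whose complement is
$\ker x$. In both cases, Witt's cancellation theorem shows that $\ker x$ is
hyperbolic over $\QQ$. Intersect a Lagrangian of this space with $H_m(N;R)$ and
apply \ref{surgery}(b). The resulting manifold has middle homology $R$ in the first
case and $0$ in the second. In the first case, the bordism invariant $x^2=1$ shows
that $x=\pm y$. So the invariant is $\pm\xi$ by \ref{spaces}.
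\qed
\end{Cor}

\begin{Num}\label{models}
By Adams \cite{Ad}, a class $\zeta\in\pi_m(\BS)$ with $w_m(\zeta)\neq0$ exists only
for $m=4,8$. Every such $\zeta$ is the invariant of a $\ZZ$-plane, namely of the Thom
space of an $\mathbb R^m$-bundle over $\Sph^m$ with stable class $\zeta$ and Euler
number $1$; see Kramer \cite{Kr} Sections 2, 6 and Theorem 7.1. This plane is PL if
$\zeta$ is, and $\pi_m(\mathrm{BSPL})$ injects into $\pi_m(\mathrm{BSTOP})$.

In both categories, the Pontrjagin class of degree $m$ of these planes runs
through the odd multiples of $2y$ for $m=4$, and of $\frac67y$ for $m=8$. Since
$|s_1|=\frac13$ and $|s_2|=\frac7{45}$, this says that $\lambda$ runs through the odd
multiples of $2/D_k$.
\end{Num}

\begin{Lem}\label{local}
If $\xi$ satisfies condition {\rm(ii)} of Theorem B, then there is a class
$u\in\Omega_{2m}(B_\xi)\otimes R$ with $\Sig(u)=1$ and $x^2[u]=1$.

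\proof
By \ref{structure}, the Milnor manifold $K=K^{2m}$ is a $B_\xi$-manifold with $x=0$.

Suppose that $\frac12\notin R$. Choose an integer $d$, invertible in $R$ and hence
odd, such that $d\xi$ comes from $\pi_m(\BS)$. By \ref{models} there is a
$\ZZ$-plane $N$ with invariant $d\xi$. It is a $B_\xi$-manifold with $x=dy$, and we
put $u=d^{-2}([N]+\frac{d^2-1}8[K])$.

Suppose that $\frac12\in R$. As $\TOP/\PL=K(\ZZ/2,3)$, some unit multiple of $\xi$
comes from $\pi_m(\mathrm{BSPL})$. Represent it by an $m$-dimensional block bundle
$\eta$ over $\Sph^m$, see Rourke-Sanderson \cite{RS}, and let $e$ be its Euler
number. The block bundle $2\eta-e\,\tau\Sph^m$ (the sum is taken in $\pi_m$ of the
classifying space) has Euler number $0$ and stable class $d\xi$, for a unit $d$ of
$R$. Plumb two copies of it together. The intersection form is hyperbolic, so the
boundary is a homotopy sphere, hence a PL sphere, and we close it with a disk. The
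resulting manifold $N$ has signature $0$. It is a $B_\xi$-manifold on which $x$ takes
the value $d$ on both core spheres, so $x^2[N]=2d^2$. Put
$u=\frac1{2d^2}[N]+\frac18[K]$.
\qed
\end{Lem}

\begin{Prop}\label{exist}
Every pair $(\pm\xi,\beta)$ which satisfies {\rm(i)} and {\rm(ii)} is realized by an
$R$-plane.

\proof
Take $u$ as in \ref{local}. By the formulas for the $L_i$ in \ref{spaces}, its image
in $\Omega_{2m}\otimes\QQ$ is $\beta_\lambda$. By (\ref{square}), there is a class
$b\in\Omega_{2m}$ which maps to $\beta\in\Omega_{2m}\otimes R'$ and to the image of
$u$ in $\Omega_{2m}\otimes R$. Lemma \ref{lift}(a) lifts $b$ to a class in
$\Omega_{2m}(B_\xi)$ with $\Sig=1$ and $x^2=1$. Now apply \ref{represent}.
\qed
\end{Prop}

\section{The invariants are complete}

We first deal with homology spheres. Results of this kind are due to
Barge-Lannes-Latour-Vogel \cite{BLLV} and Anderson \cite{An2}. We prove the version
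we need; its second half is the argument of Kervaire-Milnor \cite{KM} \S5.

\begin{Prop}\label{sphere}
Let $\Sigma^{2m}$ be a closed $1$-connected $R$-homology sphere whose class in
$\Omega_{2m}\otimes R'$ is zero. Then $\Sigma$ bounds a $1$-connected $R$-acyclic
manifold.

\proof
\emph{Step 1.} We claim that the signature is injective on
$\Omega_{2m}(B_*)\otimes R$. For $R=\ZZ$, the space $B_*$ is the $m$-connected cover
of $\BS$. By \ref{represent}, a class of signature $0$ contains a homotopy sphere,
which is standard in our two categories. Its $B_*$-structure extends over the disk,
because the fiber $\Omega T$ has $\pi_{2m}=0$. For general $R$, the $m$-connected
cover maps to $B_*$ by an $R$-homology isomorphism over $\BS$. The claim follows.

Give $\Sigma$ a $B_*$-structure by \ref{structure}. Its class vanishes in
$\Omega_{2m}(B_*)\otimes R$ by the claim. It vanishes in
$\Omega_{2m}(B_*)\otimes R'$ by \ref{lift}(b), since rationally $B_*$ is a direct
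factor of $\BS$. By (\ref{square}) and \ref{surgery}(a), $\Sigma$ bounds a reduced
$B_*$-manifold $W$.

\emph{Step 2.} Homology now has coefficients in $R$. By duality, $W$ is acyclic as
soon as $H_m(W)=0$. Up to a unit, any $a\in H_m(W)$ is represented by an embedded
$\Sph^m\times\mathbb D^{m+1}$ on which $B_*$-surgery can be done. Let $W_0$ be the
closed complement, and let $W'$ be the result of the surgery, which is again
reduced. The groups $H_m(W)$ and $H_m(W')$ are the quotients of $H_m(W_0)$ by the
meridian and by the parallel, respectively. Hence
\[
H_m(W)/Ra\cong H_m(W')/Ra',
\]
where $a'$ is the class of the meridian.

Suppose that $a$ generates a free direct summand. Since $\partial W$ is an
$R$-homology sphere, duality gives a class in $H_{m+1}(W)$ which has intersection
number $1$ with $a$. So the meridian is zero in $H_m(W_0)$, and
$H_m(W')\cong H_m(W)/Ra$. In this way we can remove the free part of $H_m(W)$ without
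changing its torsion.

Suppose then that $H_m(W)$ is finite and $a\neq0$. We claim that $a'$ has infinite
order. Otherwise both $W$ and $W'$ are rationally acyclic. The trace $V^{2m+2}$ of
the surgery then has $H_{m+1}(V;\QQ)=\QQ$, and $\partial V$ is a rational homology
sphere. So $\QQ$ carries a non-degenerate skew-symmetric form, which is impossible.
Thus the torsion of $H_m(W')$ embeds in $H_m(W)/Ra$. Induction on the order of the
torsion finishes the proof.
\qed
\end{Prop}

\begin{Num}\emph{Proof of Theorem B.}
An $R$-cobordism is orientable, and it matches the preferred orientations because
the signature is a bordism invariant. It identifies the cohomology rings, and
hence the classes $\pm y$ and $\pm\iota$. So the map is well defined. Condition (i)
holds by the signature theorem. If $\frac12\notin R$, then
$H^\bullet(M;\ZZ/2)=\ZZ/2[y]/(y^3)$, and Wu's formula gives $w_m(M)=y$. This is (ii).
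Surjectivity is Proposition \ref{exist}.

Let $M,M'$ have the same invariants, and choose the signs so that
$\xi(M)=\xi(M')=\xi$. By \ref{structure}, the connected sum $M\#(-M')$ is a
$B_\xi$-manifold with $x=y+y'$. Its intersection form is $(1)\oplus(-1)$, so
\ref{surgery}(b) applies to $U=R(\iota-\iota')$. One surgery yields a $1$-connected
$R$-homology sphere $\Sigma$. Its class $[M]-[M']$ vanishes in
$\Omega_{2m}\otimes R'$, so $\Sigma$ bounds a $1$-connected $R$-acyclic manifold $D$
by \ref{sphere}.

The bordism $V$ from $M\sqcup M'$ to $\Sigma$ just constructed is homotopy
equivalent to $(M\vee M')\cup e^{m+1}$. The cell kills $\iota-\iota'$ in
$R$-homology, and attaching $D$ kills $[M]-[M']$. So $V\cup_\Sigma D$ is an
$R$-cobordism between $M$ and $M'$.
\qed
\end{Num}

\section{Dimensions and Pontrjagin numbers of the planes}

It remains to consider the odd primes. The next lemma is the topological
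counterpart of one of the Hattori-Stong relations used in \cite{KeSu}.

\begin{Lem}\label{oddnec}
If $M^{8k}$ is a $\QQ$-plane, then $D_k\lambda(M)\in\Zh$.

\proof
Embed $M$ in a sphere with a normal bundle of rank $8q$, and let $U$ be its
cohomology Thom class. Sullivan's orientation is a Thom class $\Delta$ in
$K$-theory with $\frac12$ adjoined, such that $ch(\Delta)=L(M)U$; see \cite{MM}
Ch.~5. It exists in both categories, since $\TOP/\PL$ is $2$-primary.

Let $p$ be an odd prime and $r$ a primitive root modulo $p^2$. Define
$\theta\in K(M)\otimes\ZZ_{(p)}$ by $\psi^r\Delta=r^{4q}\theta\Delta$. Then
$ch(\theta)=1+(r^{2k}-1)L_k+(\text{a term of degree }8k)$, whence
\[
ch\bigl((\theta-1)^2\Delta\bigr)=(r^{2k}-1)^2L_k^2\,U.
\]
The top class of the Thom space is spherical, and the Chern character is integral
on spheres. Thus $(r^{2k}-1)^2\lambda^2\in\ZZ_{(p)}$. Finally,
$\nu_p(r^{2k}-1)=\nu_p(D_k)$.
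\qed
\end{Lem}

\begin{Lem}\label{oddsuff}
Every element of $D_k^{-1}\Zh$ is of the form $\bra{L_k,\xi}$ with
$\xi\in\pi_{4k}(\BS)\otimes\Zh$.

\proof
Up to sign and powers of $2$, the class $L_k$ takes the value $1$ on a generator of
$\pi_{4k}(\G/\PL)$. By Bott's integrality theorem, it takes in the same sense the
value $(2^{2k-1}-1)\mathcal B_{2k}/2k$ on a generator of $\pi_{4k}(\mathrm{BSO})$. By
von Staudt's theorem, $D_k$ is the odd part of the denominator of
$\mathcal B_{2k}/2k$. A prime dividing $D_k$ divides $2^{2k}-1$, and therefore not
$2^{2k-1}-1$. So these two values generate $D_k^{-1}\Zh$.
\qed
\end{Lem}

\begin{Num}\emph{Proof of Theorem A.}
The plane $\CP^2$ accounts for dimension $4$. Every $R$-plane is a $\QQ$-plane. By
\ref{dimension}, any other dimension is $8k$ with $\alpha(k)\leq2$. By \ref{oddnec}
and \ref{two}, $D_k\lambda$ is an integer, and it is congruent to $2$ mod $4$ if
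$\alpha(k)=2$.

Let $\frac12\in R$, and let $\lambda$ satisfy these conditions. By \ref{oddsuff}
there is a $\xi\in\pi_{4k}(\BS)\otimes\Zh$ with $\bra{L_k,\xi}=\lambda$. By \ref{two}
there is a $\beta\in\Omega_{8k}\otimes\Zt$ with rational image $\beta_\lambda$.
Proposition \ref{exist} gives a $\Zh$-plane with these invariants, and this is also
an $R$-plane.

Let $\frac12\notin R$. By (ii), some odd multiple of $\xi(M)$ is an integral class
with $w_m\neq0$. So \ref{models} shows that $k=1,2$ and $\nu(\lambda)=1$. Conversely,
all odd multiples of $2/D_k$ are realized by $\ZZ$-planes.
\qed
\end{Num}

For instance, there are PL $\Zh$-planes of dimension $24$ with
$\lambda=\frac2{63},\frac6{63},\frac{10}{63},\ldots$ By \cite{Su}, none of them has
the rational homotopy type of a $1$-connected closed smooth manifold.

\section{Rational projective spaces}

Let $q,d,k,n$ be as in Theorem C. A manifold with the given cohomology ring has
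signature $\pm1$, and its class is an element of weight $nk$ in $A(k)$. So
$n\in S_k$ by \ref{odd}(b). For the converse we work in the PL category. We may
assume that $nk\geq2$, since $nk=1$ is realized by $\CP^2$.

\begin{Lem}\label{modeight}
Suppose that $n=b+n'$, where $b=2^rb_i$ for some $r\geq0$ and some odd $i$, where
$n'\in S_k\cup\{0\}$, and where $b>n'$. Then there is a product $f$ of series $f_j$
such that the coefficient of $t^n$ in $f$ has signature congruent to $1$ mod $8$.

\proof
Let $\Phi$ denote the coefficient of $t^n$. Put $g=\Sig(f_i)^{2^r}$ and $Y=g-1$, and
write $n'=b_{i_1}+\cdots+b_{i_s}$. By \ref{odd}(a), the number
$\Phi\bigl(Y\prod_l(\Sig(f_{i_l})-1)\bigr)$ is odd. Expanding the product, we find a
(possibly empty) product $F$ of series $\Sig(f_j)$ such that $\Phi(YF)$ is odd.

Now $Y$ lies in the ideal $(2,t^b)$, and $2b>n$, so $Y^2\in(4,t^{n+1})$. Hence
\[
g^l\equiv1+lY\pmod{(4,t^{n+1})},\qquad g^4\equiv1+4Y\pmod{(8,t^{n+1})}.
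\]
By the first congruence, $\Phi(g^lF)$ takes all values modulo $4$ for
$l=0,\ldots,3$, and $\Phi(Yg^lF)$ is always odd. By the second, replacing $l$ by
$l+4$ adds $4$ modulo $8$. So all residues modulo $8$ occur.
\qed
\end{Lem}

\begin{Prop}\label{spacesexist}
Under the hypothesis of Lemma \ref{modeight}, there is a $1$-connected closed PL
manifold with rational cohomology ring $\QQ[x]/(x^{d+1})$, $\deg x=q$.

\proof
Write the series of \ref{modeight} as $f=\exp(\sum\gamma_jE_{jk}t^j)$, and let
$u\in A$ be its coefficient of $t^n$. For a suitable odd integer $w$, the element
$w^2u$ is the class of a closed PL manifold. Its signature is congruent to $1$ mod
$8$. Adding copies of $\pm K^{4nk}$ amounts to a change of $\gamma_n$. So we may
assume that the signature is $1$.

Let $X$ be the rationalization of the James construction $J_d(\Sph^q)$. Its
cohomology ring is $\QQ[x]/(x^{d+1})$. Let $z$ be that one of $x,x^2$ which has
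degree $4k$, and define $\mu\in H_{4nk}(X;\QQ)$ by $\bra{z^n,\mu}=w^2$. Map $X$ to
the rationalization of $\BS$ by $g_{jk}\mapsto\gamma_jz^j$, sending the other $g_j$
to zero. Then $\mu$ maps to $w^2u$. Let $B$ be the homotopy pull-back of $X$ and
$\BS$. It is $1$-connected, and $B\to X$ is a rational equivalence. Lemma
\ref{lift}(a), with $R=\QQ$, gives a closed $B$-manifold $N$ of signature $1$ whose
fundamental class maps to $\mu$.

We finish by rational surgery, as in \cite{Ba,Sul}. Make $N$ $1$-connected. By
duality, $H_\bullet(N;\QQ)\to H_\bullet(X;\QQ)$ is onto. By the relative Hurewicz
theorem, its first non-zero kernel is spanned by spheres which are null-homotopic
in $B$. So we can kill the kernel below the middle dimension. The middle kernel is
the orthogonal complement of a form $(w^2)\cong(1)$ in the rational intersection
form of $N$. As in \ref{represent}, it is hyperbolic. Surgery on a basis of a
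Lagrangian, as in \ref{surgery}(b), turns $N\to X$ into a rational equivalence.
\qed
\end{Prop}

\begin{Num}\emph{Proof of Theorem C.}
We have to verify the hypothesis of \ref{modeight}. If $n$ is a multiple of $b_i$,
take $b=2^rb_i$ with $n/2<b\leq n$.

Now let $n\in S_k$ be large. There is a number $b$ of the form $2^s$ or $3\cdot2^s$
with $n/2<b\leq3n/4$. As $n$ is large, $b$ is of the form $2^rb_1$ or $2^rb_3$ with
$r\geq0$. Then $n-b\geq n/4$ is a large multiple of the greatest common divisor of
$S_k$, and so it lies in $S_k$.
\qed
\end{Num}

If $\alpha(k)=1$, then $b_1=1$. If $\alpha(k)=2$, then $b_1=2$ and all $b_i$ are even.
This gives the complete answer stated after Theorem C. The same happens whenever
$b_1$ divides all $b_i$. For example, every positive multiple of $7$ has at least
three non-zero binary digits. So for $q=28$ and $d$ even, the ring
$\QQ[x]/(x^{d+1})$ belongs to a closed orientable topological manifold if and only
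if $4$ divides $d$.

\end{document}
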